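\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}

\newcommand\N{\mathbb{N}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\CC{\mathbb{C}}
\newcommand\TT{\mathbb{T}}
\newcommand\ba{\mathbf{a}}
\newcommand\bb{\mathbf{b}}
\newcommand\be{\mathbf{e}}
\newcommand\bm{\mathbf{m}}
\newcommand\bn{\mathbf{n}}
\newcommand\bt{\mathbf{t}}
\newcommand\ent{\mathrm{h}}
\newcommand\htop{\mathrm{h}_{\mathrm{top}}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Algebraic numbers, entropy, and density modulo one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(\lambda_i,\mu_i)$ be distinct pairs of nonzero real algebraic numbers, and let $\xi_i\in\R$.
We show that the sums
$$
\lambda_1^m\mu_1^n\xi_1+\cdots+\lambda_k^m\mu_k^n\xi_k,\qquad m,n\in\N,
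$$
are dense modulo one as soon as, for a single index $i$, the numbers $\lambda_i,\mu_i$ are
multiplicatively independent, $\max(|\lambda_i|,|\mu_i|)>1$, and $\xi_i\notin\Q(\lambda_i,\mu_i)$.
In particular, the hyperbolicity and Galois hypotheses in a theorem of Gorodnik and Kadyrov can be removed.
The result is a special case of a dichotomy for exponential polynomials in several variables,
which we derive from an entropy estimate and measure rigidity on solenoids.
\end{abstract}

\maketitle

\section{Introduction}

Our starting point is a theorem of A.~Gorodnik and S.~Kadyrov \cite{GK}, which carries results of
H.~Furstenberg \cite{Fur} and B.~Kra \cite{Kra} over from integers to algebraic numbers.

\begin{thm}[\cite{GK}]\label{thm:GK}
Let $\lambda_i,\mu_i$, $1\le i\le k$, be real algebraic numbers of modulus greater than one. Assume that
\begin{enumerate}
\item[(a)] $\lambda_i$ and $\mu_i$ are multiplicatively independent for every $i$,
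\item[(b)] for $i\ne j$ and $u\in\N$, the pairs $(\lambda_i^u,\mu_i^u)$ and $(\lambda_j^u,\mu_j^u)$
are not Galois conjugate,
\item[(c)] all the semigroups $\langle\lambda_i,\mu_i\rangle$ are hyperbolic.\footnote{That is, there is no
$p\le\infty$ for which one field embedding into $\overline\Q_p$ makes the semigroup unbounded while another
maps it into $\{|z|_p=1\}$.}
\end{enumerate}
If $\xi_1,\ldots,\xi_k\in\R$ and $\xi_i\notin\Q(\lambda_i,\mu_i)$ for some $i$, then the numbers
$\sum_{i=1}^k\lambda_i^m\mu_i^n\xi_i$, $m,n\in\N$, are dense modulo one.
\end{thm}

We show that (c) is unnecessary, that (b) can be weakened to distinctness of the pairs, and that (a) is needed
for one summand only. Density also survives the addition of arbitrary functions of $m$ and of $n$.

\begin{thm}\label{thm:two}
Let $\lambda_i,\mu_i$, $1\le i\le k$, be nonzero real algebraic numbers and $\xi_1,\ldots,\xi_k\in\R$.
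Assume that
\begin{enumerate}
\item[(a)] $\lambda_1$ and $\mu_1$ are multiplicatively independent, and $\max(|\lambda_1|,|\mu_1|)>1$,
\item[(b)] $(\lambda_i,\mu_i)\ne(\lambda_1,\mu_1)$ for $i\ne1$,
\item[(c)] either $\xi_1\notin\Q(\lambda_1,\mu_1)$, or $\xi_1\ne0$ and one of $\lambda_1,\mu_1$ is not an
algebraic integer.
\end{enumerate}
Then, whatever the real sequences $(a_m)$ and $(b_n)$, the set
$$
\left\{\sum_{i=1}^k\lambda_i^m\mu_i^n\xi_i+a_m+b_n:\ m,n\in\N\right\}
$$
is dense modulo one.
\end{thm}

For instance, the numbers
$$
\Big(\frac{5}{3+\sqrt2}\Big)^m2^n\xi_1+(3+\sqrt2)^m5^n\xi_2+(3-\sqrt2)^m5^n\xi_3+\Big(\frac32\Big)^{m+n}\xi_4
$$
are dense modulo one whenever $\xi_1\ne0$, although conditions (a), (b) and (c) of Theorem~\ref{thm:GK} all fail
(the last one at $p=7$). None of the conditions (a)--(c) of Theorem~\ref{thm:two} can simply be omitted: with
$\xi=\sum_j2^{-j!}$, consider $2^{m+n}\xi$, $\,2^{-m}3^{-n}\xi$, $\,2^m3^n\xi-2^m3^n\xi$, and $2^m3^n$.

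Theorem~\ref{thm:two} follows from a result that allows complex bases, polynomial coefficients and any number
$d\ge2$ of exponents, and that identifies the obstruction to density. It requires some terminology.
An {\it exponential} is a function $\chi(\bn)=\alpha_1^{n_1}\cdots\alpha_d^{n_d}$ on $\Z^d$, where the
$\alpha_j\in\CC$ are nonzero algebraic numbers. It has {\it higher rank} if two of the $\alpha_j$ are
multiplicatively independent. We put $\Q(\chi)=\Q(\alpha_1,\ldots,\alpha_d)$. The {\it conjugates} of $\chi$
are the exponentials $\theta\chi=\theta\circ\chi$, where $\theta:\Q(\chi)\to\CC$ is a field embedding.
An {\it exponential polynomial} is a finite sum
$$
f(\bn)=\sum_\chi P_\chi(\bn)\chi(\bn),\qquad P_\chi\in\CC[t_1,\ldots,t_d].
$$
As is well known, the $P_\chi$ are determined by the restriction of $f$ to $\N^d$. We say that $\chi$
{\it occurs} in $f$ if $P_\chi\ne0$.

We say that $f$ is of {\it Pisot--Salem type} if $f=g+h$, where $g$ and $h$ are exponential polynomials involving
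only conjugates of the exponentials occurring in $f$, the values of $g$ on $\N^d$ are rational numbers with a
common denominator, and $h$ is bounded on $\N^d$. Lemma~\ref{lem:criterion} below expresses this in terms of the
coefficients of $f$ when these are constant.

A function $r:\Z^d\to\R$ is {\it degenerate} if it is a finite sum of terms $Q(\bn)\rho(\bn)$, where $Q$ is a
complex polynomial and $\rho:\Z^d\to\CC$ is any function whose group of periods has rank at least $d-1$.
When $d=2$, an example is $a_m+b_n+m^2c_{m+n}$ with arbitrary real sequences $a,b,c$.
Finally, $\bn\to\infty$ means that every coordinate of $\bn$ tends to $+\infty$.

\begin{thm}\label{thm:main}
Let $f$ be a real-valued exponential polynomial in which only exponentials of higher rank occur.
\begin{enumerate}
\item[(i)] If $f$ is not of Pisot--Salem type, then $(f+r)(\N^d)$ is dense modulo one for every degenerate
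function $r$. More precisely, there are $q\in\N$ and $\bn_s\to\infty$ such that the arrays
$$
(f+r)(\bn_s+q\bm),\qquad \bm\in\{1,\ldots,s\}^d,
$$
become uniformly distributed modulo one as $s\to\infty$.
\item[(ii)] If $f$ is of Pisot--Salem type, then the limit points of $f(\bn)$ modulo one, as $\bn\to\infty$,
form a finite union of points and closed arcs. This set is finite if no exponential occurring in $f$ has a
conjugate of constant modulus one.
\end{enumerate}
\end{thm}

The set in (ii) is given explicitly by \eqref{eq:arcs}. Under the last condition in (ii) we obtain an exact
criterion: every point of the circle is a limit point if and only if $f$ is not of Pisot--Salem type.

For a single summand with real bases of modulus greater than one, density is due to D.~Berend \cite{BerDense},
who did not need hyperbolicity. R.~Urban obtained partial results for two summands, surveyed in \cite{UrbSurvey}.
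One arbitrary additive sequence was allowed, in special cases, by Kra \cite[Corollary~2.2]{Kra} and Urban
\cite{UrbSeq,UrbNote}. To our knowledge, Theorem~\ref{thm:GK} has remained the strongest result for general $k$.

As in \cite{BerDense,GK}, we realise $f$ as the projection of an orbit in a solenoid $\Omega$; this is done in
Section~\ref{sec:setting}. The argument of \cite{GK} then works near a torsion point of the orbit closure. Without
hyperbolicity a closed invariant set need not contain such a point, and the classifications of invariant sets by
Berend \cite{BerSolenoid} and Z.~Wang \cite{Wang} concern totally irreducible actions, whereas ours may be
reducible and have Jordan blocks. We use entropy instead. Section~\ref{sec:entropy}, the core of the paper, shows
that the limit set of the orbit has positive entropy unless $f$ is of Pisot--Salem type. In
Section~\ref{sec:cosets} we apply the measure rigidity theorem of M.~Einsiedler and E.~Lindenstrauss \cite{EL} to
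find a coset of a nontrivial connected subgroup inside the limit set. The idea of getting entropy from a difference
set and then invoking measure rigidity is taken from the work of Bourgain, Lindenstrauss, Michel and Venkatesh
\cite{BLMV} on the circle; see also \cite{Katz}. In Section~\ref{sec:proof} we follow the orbit of a typical
point of the coset and remove the degenerate term by van der Corput's method.

\section{Setting}\label{sec:setting}

We first describe a class of $\Z^d$-actions that is suited to induction, and then attach to $f$ an action in this
class. We write $\TT=\R/\Z$, and $\be_1,\ldots,\be_d$ is the standard basis of $\Z^d$.

Let $S$ consist of $\infty$ and finitely many primes, let $\Q_S=\prod_{p\in S}\Q_p$ with $\Q_\infty=\R$, and let
$\Z_S\subset\Q$ be the ring of $S$-integers. For a number field $K\subset\CC$ we have
$K\otimes\Q_S=\prod_vK_v$, where $v$ runs over the places of $K$ above $S$. We normalise $|\cdot|_v$ so that it
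extends the usual absolute value of $\Q_p$, and put $\|y\|=\max_v|y_v|_v$. The ring
$\mathcal O_{K,S}=\mathcal O_K\otimes\Z_S$ is a discrete cocompact subgroup of $K\otimes\Q_S$.

A {\it triangular system of length $N$} consists of number fields $K_1,\ldots,K_N$ and a $\Q$-linear action
$\bn\mapsto T^\bn$ of $\Z^d$ on $E=K_1\times\cdots\times K_N$ such that
\begin{itemize}
\item the action preserves $\Delta=\prod_b\mathcal O_{K_b,S}$ and each subspace
$E_b=K_1\times\cdots\times K_b\times\{0\}$,
\item $T^\bn$ acts on $E_b/E_{b-1}=K_b$ as multiplication by $\chi_b(\bn)$, where $\chi_b:\Z^d\to K_b^\times$ is
an exponential of higher rank.
\end{itemize}
The group $\Z^d$ then acts by automorphisms on
$$
\tilde\Omega=E\otimes\Q_S\qquad\hbox{and}\qquad\Omega=\tilde\Omega/\Delta .
$$
Unless stated otherwise, ``invariant'' refers to all of $\Z^d$. Let $\pi:\tilde\Omega\to\Omega$ be the quotient
map. We extend $\|\cdot\|$ to $\tilde\Omega$ by taking the maximum over the $N$ factors, and write $B(\epsilon)$
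for the compact ball $\{\|y\|\le\epsilon\}$. Every linear endomorphism of $E$ extends to a Lipschitz map of
$\tilde\Omega$. For $x\in\Omega$ we put $\|x\|=\min\{\|y\|:\pi(y)=x\}$, which defines a translation-invariant
metric. We fix $\delta_0>0$ with $B(2\delta_0)\cap\Delta=\{0\}$, so that
\begin{equation}\label{eq:iso}
\|\pi(y)\|=\|y\|\quad\hbox{for }y\in B(\delta_0).
\end{equation}

The group $\Omega\cong(\Q_S/\Z_S)^{\dim E}$ is compact and connected. Define $\psi:\Q_S/\Z_S\to\TT$ by
$\psi(x)=x_\infty-\sum_{p\in S\setminus\{\infty\}}\{x_p\}_p$, where $\{\cdot\}_p$ is the $p$-adic fractional part.
The characters $\Omega\to\TT$ are the maps $\psi\circ\varphi$, where $\varphi$ is a linear form on $E$ with
$\varphi(\Delta)\subset\Z_S$. Thus $\widehat\Omega\cong\Z_S^{\dim E}$, and $\widehat\Omega\otimes\Q$ is the dual
space $E^*$.

Call $\ba\in\Z^d$ {\it generic} if no $\chi_b(\ba)$ is a root of unity. In that case $T^\ba-1$ is invertible on
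$E$, and all nonzero multiples of $\ba$ are generic. Since the $\chi_b$ have higher rank, the non-generic vectors
form a finite union of subgroups of rank at most $d-2$. Hence every subgroup of rank at least $d-1$ contains a
generic vector.

Now let $f=\sum P_\chi\chi\ne0$ be as in Theorem~\ref{thm:main}. Let $\mathcal C$ contain one representative of
each conjugacy class that meets the set of exponentials occurring in $f$. Choose $S$ so that all values of the
$\chi\in\mathcal C$ are $S$-units, and let $D=\max\deg P_\chi$. We take
$$
E=\prod_{\chi\in\mathcal C}\Q(\chi)[\bt]_{\le D},\qquad (T^\bn y)_\chi(\bt)=\chi(\bn)\,y_\chi(\bt+\bn),
$$
where $\bt=(t_1,\ldots,t_d)$ and the subscript bounds the total degree. Listing the coefficients in order of
increasing degree makes this a triangular system. The linear form
$\tau(y)=\sum_{\chi\in\mathcal C}\Tr_{\Q(\chi)/\Q}\,y_\chi(0)$ maps $\Delta$ into $\Z_S$, so it defines a
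character $\Pi=\psi\circ\tau$ of $\Omega$. For $y\in E\otimes\R$ we have
\begin{equation}\label{eq:tau}
\tau(T^\bn y)=\sum_{\chi\in\mathcal C}\ \sum_{\theta:\Q(\chi)\to\CC}(\theta y_\chi)(\bn)\cdot\theta\chi(\bn),
\end{equation}
where $\theta$ is extended $\R$-linearly and applied to the coefficients of $y_\chi$. The exponentials
$\theta\chi$ in this sum are pairwise distinct.

Since $f$ is real, $P_{\bar\chi}=\overline{P_\chi}$ for all $\chi$. Therefore there is $w_\infty\in E\otimes\R$
with $\theta(w_\infty)_\chi=P_{\theta\chi}$ for all $\chi\in\mathcal C$ and all $\theta$. Let $w\in\tilde\Omega$
have real component $w_\infty$ and all $p$-adic components zero, and let $\omega=\pi(w)$. Then
\begin{equation}\label{eq:orbit}
\Pi(T^\bn\omega)=f(\bn)\bmod 1\qquad\hbox{for all }\bn\in\Z^d.
\end{equation}
We denote by $L$ the set of limit points of $T^\bn\omega$ as $\bn\to\infty$. It is nonempty, closed and invariant,
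and the distance from $T^\bn\omega$ to $L$ tends to zero as $\bn\to\infty$.

\begin{lem}\label{lem:onto}
If $G\ne\{0\}$ is a closed connected subgroup of $\Omega$, then $\Pi(T^\bn G)=\TT$ for some $\bn\in\Z^d$.
\end{lem}

\begin{proof}
By \eqref{eq:tau} and the uniqueness of the coefficients of an exponential polynomial, no nonzero $y\in E$ is
killed by all the forms $\tau\circ T^\bn$. So these forms span $E^*$, and every character of $\Omega$ has a nonzero
multiple which is an integer combination of the characters $\Pi\circ T^\bn$. If the latter all vanished on $G$, then
$\widehat G$ would be a torsion group, which is impossible for a nontrivial connected $G$. Hence some
$\Pi(T^\bn G)$ is a nontrivial connected subgroup of $\TT$.
\end{proof}

\section{Positivity of entropy}\label{sec:entropy}

Call a nonempty closed invariant set $F\subset\Omega$ {\it thin} if the topological entropy $\htop(T^\ba|_F)$
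vanishes for every $\ba\in\Z^d$. This section is devoted to the following statement.

\begin{prop}\label{prop:entropy}
If $L$ is thin, then $f$ is of Pisot--Salem type.
\end{prop}

The three lemmas below concern arbitrary triangular systems. Thinness passes to nonempty closed invariant subsets
and to factors. If $F$ is thin, then so is $F-F$, because it is a factor of $F\times F$.

Let $V\subset\tilde\Omega$ be the set of vectors whose $\Z^d$-orbit is bounded. It is a product of invariant
subspaces $V_p\subset E\otimes\Q_p$, $p\in S$. Choosing bases of these, we find $M\ge1$ with
\begin{equation}\label{eq:M}
\|T^\bn y\|\le M\|y\|\qquad\hbox{for all }y\in V,\ \bn\in\Z^d.
\end{equation}
In particular, the maps $T^\bn|_V$ lie in a compact subgroup of $\prod_p\mathrm{GL}(V_p)$. We call a set
$F\subset\Omega$ {\it flat} if $\pi^{-1}(F)\cap B(\delta)\subset V$ for some $\delta>0$.

In the first lemma, the construction of an arithmetic progression adapts arguments of Furstenberg \cite{Fur} and
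Berend \cite{BerSolenoid}.

\begin{lem}\label{lem:one}
In a triangular system of length one, every thin set is flat.
\end{lem}

\begin{proof}
Here $\tilde\Omega=\prod_vK_v$, and $T^\bn$ is multiplication by $\chi(\bn)$. Let $\ell_v$ be the linear form on
$\R^d$ with $\ell_v(\bn)=\log|\chi(\bn)|_v$ for $\bn\in\Z^d$. Then $V$ consists of the vectors supported on the
places with $\ell_v=0$. Let $F$ be a closed invariant set that is not flat, and put $\tilde F=\pi^{-1}(F)$. We shall
show that $F$ is not thin.

{\it Step 1: a vector with proportional expansion rates.}
There are a place $v_0$ with $\ell_{v_0}\ne0$ and a sequence $y_s\to0$ in $\tilde F$ whose $v_0$-components are all
nonzero. Choose $\ba\in\Z^d$ with $\ell_{v_0}(\ba)>0$, and put $\alpha=\chi(\ba)$ and $C=\|\alpha\|>1$. For large
$s$ there is $t_s\in\N$ with $1\le\|\alpha^{t_s}y_s\|\le C$. Any limit point of $\alpha^{t_s}y_s$ is a nonzero
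element of $\tilde F$ supported on $\{v:\ell_v(\ba)>0\}$. Among all nonzero elements of $\tilde F$ supported on this
set, choose one, $y$, whose support $I$ is minimal.

We claim that the forms $\ell_v/\ell_v(\ba)$, $v\in I$, coincide. If not, take $\bb\in\R^d$ at which they are not
all equal. After subtracting a real multiple of $\ba$ from $\bb$, we have $\ell_v(\bb)\le0$ for all $v\in I$, with
equality for some but not all $v\in I$. Pick $\bn_s\in\Z^d$ with $\bn_s-s\bb$ bounded. For $v\in I$, the sequence
$\ell_v(\bn_s)$ is bounded if $\ell_v(\bb)=0$ and tends to $-\infty$ otherwise. So $\chi(\bn_s)y$ has a limit point
in $\tilde F$ whose support is a nonempty proper subset of $I$. This contradiction proves the claim.

{\it Step 2: an arithmetic progression.}
By the claim, each coset of $\alpha^\Z$ in $\chi(\Z^d)$ has a representative $\beta$ with
$1\le|\beta|_v\le|\alpha|_v$ for all $v\in I$. There are infinitely many cosets, because $\chi$ has higher rank.
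Hence a sequence of distinct representatives converges in $\prod_{v\in I}K_v^\times$. The quotients of its
consecutive terms are elements $\beta_s\ne1$ of $\chi(\Z^d)$ such that $\beta_s\to1$ in $K_v$ for every $v\in I$.

The vectors $(\beta_s-1)y$ have support $I$ and tend to zero. So for large $s$ there is $k_s\in\N$ such that
$z_s=\alpha^{k_s}(\beta_s-1)y$ satisfies $1\le\|z_s\|\le C$. Along a subsequence, $z_s$ tends to a vector $z\ne0$
supported on $I$, and $\pi(\alpha^{k_s}y)$ tends to a point $x\in F$. For fixed $j\in\N$, the set $\tilde F$
contains
$$
\alpha^{k_s}\beta_s^jy=\alpha^{k_s}y+(1+\beta_s+\cdots+\beta_s^{j-1})z_s,
$$
and the last term tends to $jz$. Therefore $x+\pi(jz)\in F$ for all $j\in\N$.

{\it Step 3: separated points.}
Let $\kappa=\min_{v\in I}|\alpha|_v>1$. For $n\in\N$ consider the points
$$
x_j=\alpha^{-2n}\big(x+\pi(jz)\big)\in F,\qquad 1\le j\le\kappa^n.
$$
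For $i<j$ we have $x_j-x_i=\pi(u)$ with $u=(j-i)\alpha^{-2n}z$. Since $\kappa^{-n}\le|j-i|_v\le\kappa^n$ at every
place $v$,
$$
\|u\|\le\kappa^{-n}\|z\|\qquad\hbox{and}\qquad\|\alpha^{4n}u\|\ge\kappa^n\|z\|.
$$
If $n$ is large, independently of $i$ and $j$, it follows that $\delta_0/C\le\|\alpha^tu\|\le\delta_0$ for some
integer $0\le t\le4n$. By \eqref{eq:iso}, $\|\alpha^tx_j-\alpha^tx_i\|\ge\delta_0/C$. Thus $F$ contains a
$(4n+1,\delta_0/C)$-separated set of size $\lfloor\kappa^n\rfloor$, and $\htop(T^\ba|_F)\ge\frac14\log\kappa>0$.
\end{proof}

The next lemma takes over the role played by torsion points in \cite{GK}.

\begin{lem}\label{lem:contract}
Let $F\subset\Omega$ be a closed invariant set such that $F-F$ is flat, and let $\epsilon>0$. Then there is an
integer linear combination $\gamma$ of the maps $T^\bn$ which is invertible on $E$ and satisfies
$\|\gamma x\|\le\epsilon$ for all $x\in F$.
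\end{lem}

\begin{proof}
Take $\delta>0$ with $\pi^{-1}(F-F)\cap B(\delta)\subset V$. By compactness there is $l$ such that among any $l+1$
points of $\Omega$, two are within distance $\delta$. Let $A=T^\ba$ with $\ba$ generic. For each $x\in F$ there are
$0\le i<j\le l$ and $y\in V\cap B(\delta)$ with $A^jx-A^ix=\pi(y)$. By \eqref{eq:M},
$$
(A^{l!}-1)x=\sum_{0\le t<l!/(j-i)}\pi\big(A^{t(j-i)-i}y\big)\in\pi\big(V\cap B(l!\,M\delta)\big).
$$
As $A|_V$ lies in a compact group, it has positive powers arbitrarily close to the identity. So for some $m\in\N$
the map $A^m-1$ sends $V\cap B(l!\,M\delta)$ into $B(\epsilon)$. We take $\gamma=(A^m-1)(A^{l!}-1)$.
\end{proof}

\begin{lem}\label{lem:flat}
In any triangular system, every thin set is flat.
\end{lem}

\begin{proof}
We argue by induction on the length $N$, starting from Lemma~\ref{lem:one}. Let $N>1$. The actions on $E_1$ and on
$E/E_1=K_2\times\cdots\times K_N$ are triangular systems of lengths $1$ and $N-1$. We identify the compact group of
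the first with $X=\pi(\tilde X)\subset\Omega$, where $\tilde X=E_1\otimes\Q_S$. Objects attached to the second, and
projections to it, are marked with a prime.

Suppose that $F$ is thin but not flat. Then there is a sequence $y_s\to0$ in $\pi^{-1}(F)\setminus V$; in particular,
$0\in F$. The projection $F'$ is thin, hence flat, so $y_s'\in V'$ for large $s$. By \eqref{eq:M},
\begin{equation}\label{eq:quot}
\sup_{\bn\in\Z^d}\|(T^\bn y_s)'\|\to0\qquad\hbox{as }s\to\infty.
\end{equation}

Let $C\ge1$ be a common Lipschitz constant of the maps $T^{\pm\be_j}$ on $\tilde\Omega$, and put
$\epsilon=\delta_0/(2C)$. The set $(F\cap X)-(F\cap X)$ is thin, so it is flat in $X$ by Lemma~\ref{lem:one}.
It is then flat in $\Omega$, because $\pi^{-1}(X)\cap B(\delta_0)\subset\tilde X$. Lemma~\ref{lem:contract} provides
$\gamma$, invertible on $E$ and commuting with the action, such that
\begin{equation}\label{eq:small}
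\|\gamma x\|\le\epsilon\qquad\hbox{for all }x\in F\cap X.
\end{equation}

The vectors $\gamma y_s$ tend to zero, and each has an unbounded orbit. Moving from the origin of $\Z^d$ in steps
$\pm\be_j$, we find for each large $s$ a vector $\bn_s$ with
$$
2\epsilon\le\|T^{\bn_s}\gamma y_s\|\le2C\epsilon=\delta_0.
$$
Since $\gamma^{-1}$ is Lipschitz, the sequence $T^{\bn_s}y_s$ is bounded. Let $y\in\pi^{-1}(F)$ be one of its limit
points. By \eqref{eq:quot} we have $y'=0$, so $\pi(y)\in F\cap X$. But \eqref{eq:iso} gives
$\|\gamma\pi(y)\|=\|\gamma y\|\ge2\epsilon$, contrary to \eqref{eq:small}.
\end{proof}

It remains to lift the orbit of $\omega$ to $\tilde\Omega$, in the manner of Pisot's classical argument.

\begin{proof}[Proof of Proposition~\ref{prop:entropy}]
The set $L-L$ is thin, and therefore flat by Lemma~\ref{lem:flat}. Let $C$ be a common Lipschitz constant of the
$T^{\be_j}$, and put $\epsilon=\delta_0/(1+C)$. Apply Lemma~\ref{lem:contract} to $L$ and $\epsilon$ to get
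$\gamma$. Since $T^\bn\omega$ approaches $L$, there is $\bn_0$ such that for all $\bn\ge\bn_0$ (coordinatewise)
$$
\gamma T^\bn\omega=\pi(y_\bn)\qquad\hbox{with }y_\bn\in B(2\epsilon).
$$
The vector $y_{\bn+\be_j}-T^{\be_j}y_\bn$ belongs to $\Delta\cap B(2\delta_0)$, so it is zero. Hence
$T^\bn y_{\bn_0}=y_{\bn_0+\bn}$ for all $\bn\in\N^d$.

Put $y=\gamma^{-1}T^{-\bn_0}y_{\bn_0}$. Then $\{T^\bn y:\bn\in\N^d\}$ is bounded. Moreover $w_0=w-y$ lies in $E$,
because $\gamma T^{\bn_0}w-y_{\bn_0}\in\Delta$. Define
$$
g(\bn)=\tau(T^\bn w_0)\in\Q,\qquad h(\bn)=\tau(T^\bn y_\infty)\in\R,
$$
where $y_\infty$ is the real component of $y$. By \eqref{eq:tau}, these are exponential polynomials involving only
conjugates of the exponentials occurring in $f$, and $f=g+h$. The function $h$ is bounded on $\N^d$.

Some $c\in\N$ satisfies $cw_0\in\Delta$, so $cg(\bn)\in\Z_S$ for all $\bn$. For a prime $p\in S$, the $p$-adic
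component of $w$ vanishes. Thus the $p$-adic component of $y$ is $-w_0$, and $|g(\bn)|_p$ is bounded on $\N^d$.
Consequently the values of $g$ on $\N^d$ have a common denominator.
\end{proof}

\section{Existence of cosets of connected subgroups}\label{sec:cosets}

We now convert positive entropy into algebraic structure. Throughout this section $\Omega$ comes from an arbitrary
triangular system.

\begin{prop}\label{prop:coset}
Let $F\subset\Omega$ be a nonempty closed invariant set that is not thin. Then $F$ contains a coset of a closed
connected subgroup $G\ne\{0\}$ that is invariant under $q\Z^d$ for some $q\in\N$.
\end{prop}

A {\it solenoid} is a compact connected abelian group whose dual embeds in a finite-dimensional vector space over
$\Q$. A $\Z^d$-action $T$ is {\it virtually cyclic} if there is $\bn$ such that, for all $\bm$ in some subgroup of
finite index, $T^\bm$ is a power of $T^\bn$. We use the following part of \cite[Theorem~1.3]{EL}.

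\begin{thm}[Einsiedler--Lindenstrauss]\label{thm:EL}
Let $T$ be an action of $\Z^d$, $d\ge2$, by automorphisms of a solenoid $X$, with no virtually cyclic factors. Let
$\nu$ be an invariant ergodic probability measure on $X$. Then there are a subgroup $\Lambda\subset\Z^d$ of finite
index, a decomposition $\nu=\frac1J(\nu_1+\cdots+\nu_J)$ into $\Lambda$-invariant and $\Lambda$-ergodic probability
measures, and closed $\Lambda$-invariant subgroups $G_1,\ldots,G_J$ of $X$ such that for every $j$
\begin{enumerate}
\item[(i)] $\nu_j$ is invariant under translations by $G_j$,
\item[(ii)] the image of $\nu_j$ on $X/G_j$ has zero entropy for every $T^\bn$, $\bn\in\Lambda$.
\end{enumerate}
\end{thm}

Two routine facts about entropy are needed to apply it.

\begin{lem}\label{lem:measure}
If $F\subset\Omega$ is closed and invariant and $\htop(T^\ba|_F)>0$, then $F$ carries a probability measure $\nu$,
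invariant and ergodic under $\Z^d$, with $\ent_\nu(T^\ba)>0$.
\end{lem}

\begin{proof}
Let $C\ge1$ be a Lipschitz constant of $A=T^\ba$ on $\tilde\Omega$, and let $Y$ be the set of $x\in\Omega$ with
$\|A^nx\|\le\delta_0/C$ for all $n\ge0$. If $x\in Y$ and $y\in B(\delta_0/C)$ is its lift, then \eqref{eq:iso} and
induction give $\|A^ny\|\le\delta_0/C$ for all $n\ge0$. As in \eqref{eq:M}, the maps $A^n$, $n\ge0$, are uniformly
Lipschitz on the set of vectors with bounded forward $A$-orbit. So $A$ has zero entropy on $Y$ and on every
translate of $Y$. This says that $A$ is entropy-expansive in the sense of \cite{Bow}. For such maps the function
$\nu\mapsto\ent_\nu(A)$ is upper semicontinuous on the space of $A$-invariant probability measures \cite{Mis}.
It is also affine.

The variational principle gives an $A$-invariant probability measure $\nu_0$ on $F$ with $\ent_{\nu_0}(A)>0$. The
averages of the measures $T^\bn_*\nu_0$ over $\bn\in\{1,\ldots,s\}^d$ all have entropy $\ent_{\nu_0}(A)$. Any weak
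limit of them is $\Z^d$-invariant and has positive entropy for $A$. Finally, an upper semicontinuous affine function
on the compact convex set of $\Z^d$-invariant probability measures on $F$ attains its maximum at an extreme point,
that is, at an ergodic measure.
\end{proof}

\begin{lem}\label{lem:disconnected}
Every automorphism of a closed totally disconnected subgroup $H\subset\Omega$ has zero topological entropy.
\end{lem}

\begin{proof}
Let $m=\dim E$. The dual $\widehat H$ is a torsion quotient of $\Z_S^m$. Each of its finitely generated subgroups is
generated by $m$ elements, so its $n$-torsion subgroup $\widehat H[n]$ has at most $n^m$ elements. The annihilators
of the groups $\widehat H[n!]$ are therefore open subgroups of $H$. They decrease to $\{0\}$ and are preserved by
every automorphism. Hence the powers of an automorphism are equicontinuous.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:coset}]
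The dual of a nontrivial quotient of $\Omega$ by a closed invariant subgroup spans a nonzero invariant subspace of
$E^*$. Over $\CC$ this subspace contains a joint eigenvector, whose eigenvalue is a conjugate of some $\chi_b$. Such
a conjugate maps each subgroup of finite index in $\Z^d$ onto a group of rank at least two. So $\Omega$ has no
virtually cyclic factors.

Take $\ba$ with $\htop(T^\ba|_F)>0$, and apply Theorem~\ref{thm:EL} to the measure $\nu$ of
Lemma~\ref{lem:measure}. Choose $q$ with $q\Z^d\subset\Lambda$ and put $A=T^{q\ba}$. Since $\ent_\nu(A)>0$, we have
$\ent_{\nu_j}(A)>0$ for some $j$.

By the relativised variational principle \cite{LW}, the entropy of an invariant measure exceeds that of its image
under a continuous factor map by at most the supremum of the topological entropies of the fibres. The fibres of
$\Omega\to\Omega/G_j$ are cosets, and each has entropy $\htop(A|_{G_j})$. In view of Theorem~\ref{thm:EL}(ii), we get
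$\htop(A|_{G_j})>0$. By Lemma~\ref{lem:disconnected}, the identity component $G$ of $G_j$ is nontrivial, and it is
invariant under $q\Z^d$. The support of $\nu_j$ lies in $F$ and, by Theorem~\ref{thm:EL}(i), is a union of cosets
of $G$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

We return to the system attached to $f$. Write $e(x)=e^{2\pi ix}$ and $[s]=\{1,\ldots,s\}$. We say that
$u:\Z^d\to\TT$ is {\it equidistributed} if
$$
s^{-d}\sum_{\bm\in[s]^d}e(ku(\bm))\to0\qquad\hbox{as }s\to\infty
$$
for every integer $k\ne0$. Let $\partial_\bb u(\bm)=u(\bm+\bb)-u(\bm)$. We need van der Corput's difference theorem
in the following form.

\begin{lem}\label{lem:vdC}
If $\partial_{j\bb}u$ is equidistributed for every $j\in\N$, then so is $u$.
\end{lem}

\begin{proof}
Fix $k\ne0$ and $J\in\N$. The average of $e(ku(\bm))$ over $[s]^d$ differs by $o(1)$ from that of
$J^{-1}\sum_{j=1}^Je(ku(\bm+j\bb))$. Expanding the square and using the hypothesis, we see that the mean square of
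the latter function tends to $1/J$. Now apply the Cauchy--Schwarz inequality and let $J\to\infty$.
\end{proof}

\begin{lem}\label{lem:typical}
Let $G\subset\Omega$ be a closed connected subgroup, invariant under $q\Z^d$, with $\Pi(G)=\TT$. Then every coset
$x+G$ contains a point $z$ such that, for $u(\bm)=\Pi(T^{q\bm}z)$, the function
$\partial_{\bb_1}\cdots\partial_{\bb_l}u$ is equidistributed for all $l\ge0$ and all generic $\bb_1,\ldots,\bb_l$.
\end{lem}

\begin{proof}
Let $\bb$ be generic. The dual of $T^{q\bb}-1$ is invertible on $E^*$, hence on its quotient
$\widehat G\otimes\Q$. As $\widehat G$ is torsion-free, this dual map is injective on $\widehat G$. Thus
$(T^{q\bb}-1)G=G$.

Fix $k\ne0$ and generic $\bb_1,\ldots,\bb_l$, and consider the characters
$$
\eta_\bm=k\,\Pi\circ T^{q\bm}\circ\prod_{i=1}^l(T^{q\bb_i}-1),
$$
so that $k\,\partial_{\bb_1}\cdots\partial_{\bb_l}u(\bm)=\eta_\bm(z)$. If $\bm-\bm'$ is generic, then
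$(\eta_\bm-\eta_{\bm'})(G)=\TT$ by the first paragraph. In that case $e(\eta_\bm)$ and $e(\eta_{\bm'})$ are orthogonal
with respect to the Haar probability measure $dz$ on $x+G$. Only $O(s^{2d-2})$ pairs $\bm,\bm'\in[s]^d$ have a
non-generic difference, so
$$
\int_{x+G}\Big|s^{-d}\sum_{\bm\in[s]^d}e(\eta_\bm(z))\Big|^2dz=O(s^{-2}).
$$
This is summable in $s$, and hence the averages tend to zero for almost every $z$. There are only countably many
choices of $k$ and $\bb_1,\ldots,\bb_l$, so almost every $z\in x+G$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
By Propositions~\ref{prop:entropy} and~\ref{prop:coset}, $L$ contains a coset $x+G$ of a nontrivial closed connected
subgroup invariant under some $q\Z^d$. Replacing this coset by its image under a suitable $T^\bn$, we may assume by
Lemma~\ref{lem:onto} that $\Pi(G)=\TT$. Let $z\in L$ and $u$ be given by Lemma~\ref{lem:typical}, and choose
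$\bn_s\to\infty$ in $\N^d$ with $T^{\bn_s}\omega\to z$. After a diagonal extraction, $r(\bn_s+q\bm)$ converges modulo
one to a limit $\tilde r(\bm)\in\TT$ for every $\bm\in\Z^d$. By \eqref{eq:orbit},
\begin{equation}\label{eq:limit}
(f+r)(\bn_s+q\bm)\to u(\bm)+\tilde r(\bm)\quad\hbox{in $\TT$, for every }\bm\in\Z^d.
\end{equation}

For each term $Q\rho$ of $r$, choose a generic period of $\rho$ and repeat it $\deg Q+1$ times. Let
$\bb_1,\ldots,\bb_l$ be the combined list. Difference operators commute, and
$\partial_\bb(Q\rho)=(\partial_\bb Q)\rho$ when $\bb$ is a period of $\rho$. Hence
$$
\partial_{j_1\bb_1}\cdots\partial_{j_l\bb_l}\,r=0\qquad\hbox{for all }j_1,\ldots,j_l\in\N.
$$
Using this with $qj_i$ in place of $j_i$ and passing to the limit, we get the same identity for $\tilde r$. Therefore
$$
\partial_{j_1\bb_1}\cdots\partial_{j_l\bb_l}(u+\tilde r)=\partial_{j_1\bb_1}\cdots\partial_{j_l\bb_l}u
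$$
is equidistributed for all $j_1,\ldots,j_l\in\N$. Applying Lemma~\ref{lem:vdC} $l$ times shows that $u+\tilde r$ is
equidistributed.

Finally, pass to a subsequence of $(\bn_s)$ and renumber it so that the two sides of \eqref{eq:limit} are within
$1/s$ of each other for all $\bm\in[s]^d$. The assertion then follows from Weyl's criterion.
\end{proof}

The remaining statements rest on linear algebra. Call $\chi(\bn)=\alpha_1^{n_1}\cdots\alpha_d^{n_d}$ {\it integral}
if all $\alpha_j$ are algebraic integers, and {\it unbounded} if $|\alpha_j|>1$ for some $j$.

\begin{lem}\label{lem:linear}
Let $g=\sum Q_\chi\chi$ and $h=\sum R_\chi\chi$ be exponential polynomials.
\begin{enumerate}
\item[(i)] Suppose that $g(\N^d)\subset c^{-1}\Z$ with $c\in\N$. Then every $\chi$ occurring in $g$ is integral,
$Q_\chi$ has coefficients in $\Q(\chi)$, and $Q_{\theta\chi}=\theta Q_\chi$ for all $\theta:\Q(\chi)\to\CC$. Moreover,
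there is $m\in\N$ such that $g(\bn)\bmod1$ depends only on $\bn\bmod m$ when all $n_j>m$.
\item[(ii)] Suppose that $h$ is bounded on $\N^d$. Then no unbounded exponential occurs in $h$. If $|\chi|\equiv1$,
then $R_\chi$ is constant, and otherwise $R_\chi(\bn)\chi(\bn)\to0$ as $\bn\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
For an exponential polynomial $\phi$, let $W(\phi)$ be the complex span of its translates by vectors with nonnegative
coordinates. This space is finite-dimensional. Decomposing it into joint generalised eigenspaces of the shifts, we
see that it contains each nonzero term $P\chi$ of $\phi$. It also contains $\chi$ itself, since the corresponding
generalised eigenspace contains a joint eigenvector.

(i) Let $\mathcal M$ be the group of elements of $W(g)$ that map $\N^d$ into $c^{-1}\Z$. It is finitely generated,
because an element of $W(g)$ is determined by its values on a fixed finite subset of $\N^d$. It spans $W(g)$ and is
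stable under the shift $\sigma_j$ by $\be_j$. So the eigenvalues $\chi(\be_j)$ of $\sigma_j$ on $W(g)$ are algebraic
integers. As $\mathcal M/c\mathcal M$ is finite, there is $m$ with $\sigma_j^{2m}=\sigma_j^m$ on this quotient for all
$j$, which gives the periodicity.

Every field automorphism $\theta$ of $\CC$ fixes the values of $g$ on $\N^d$. By uniqueness of the coefficients,
$Q_{\theta\chi}=\theta Q_\chi$. It remains to recall that $\Q(\chi)$ is the fixed field of
$\mathrm{Aut}(\CC/\Q(\chi))$ and that every embedding $\Q(\chi)\to\CC$ extends to an automorphism of $\CC$.

(ii) All elements of $W(h)$ are bounded on $\N^d$. In particular this holds for $\chi$ and $R_\chi\chi$ whenever
$\chi$ occurs in $h$. If $|\chi|\equiv1$, then the polynomial $R_\chi$ is bounded on $\N^d$, hence constant. Otherwise
$|\chi(\be_j)|<1$ for some $j$, and $\sigma_j$ has spectral radius less than one on $W(R_\chi\chi)$. The supremum of
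the modulus over $\N^d$ is a norm on this space, so $\sigma_j^n(R_\chi\chi)\to0$ uniformly on $\N^d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Write $f=g+h$ as in the definition, and keep the notation of Lemma~\ref{lem:linear}. Let
$\bar g:(\Z/m\Z)^d\to\TT$ record the eventual values of $g$ modulo one, and let $U$ be the set of exponentials of
constant modulus one occurring in $h$. By the lemma,
$$
f(\bn)=\bar g(\bn\bmod m)+\sum_{\chi\in U}R_\chi\chi(\bn)+o(1)\quad\hbox{in $\TT$, as }\bn\to\infty.
$$
Let $\Gamma$ be the closure of the image of the homomorphism
$$
\Z^d\to(\Z/m\Z)^d\times\{|z|=1\}^U,\qquad\bn\mapsto\big(\bn\bmod m,\ (\chi(\bn))_{\chi\in U}\big).
$$
The images of the vectors $(j,\ldots,j)$ tend to the identity along some sequence $j\to\infty$. So every point of
$\Gamma$ is approached along a sequence $\bn\to\infty$, and the set of limit points of $f$ is
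\begin{equation}\label{eq:arcs}
\Big\{\bar g(\ba)+\sum_{\chi\in U}R_\chi z_\chi:\ \big(\ba,(z_\chi)\big)\in\Gamma\Big\}\subset\TT.
\end{equation}
The compact Lie group $\Gamma$ has finitely many components, and each of them contributes a point or a closed arc
(possibly all of $\TT$). Under the additional assumption in (ii), $U$ is empty and $\Gamma$ is finite.
\end{proof}

\begin{lem}\label{lem:criterion}
If $f=\sum P_\chi\chi$ is of Pisot--Salem type, then every unbounded $\chi$ occurring in $f$ has the following
properties:
\begin{enumerate}
\item[(i)] $\chi$ is integral and $P_\chi$ has coefficients in $\Q(\chi)$,
\item[(ii)] $P_{\theta\chi}=\theta P_\chi$ for every embedding $\theta:\Q(\chi)\to\CC$ such that $\theta\chi$ is
unbounded.
\end{enumerate}
When all the $P_\chi$ are constants, the converse holds as well.
\end{lem}

\begin{proof}
Write $f=g+h$ as in the definition. By Lemma~\ref{lem:linear}(ii), each unbounded exponential has the same coefficient
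in $f$ as in $g$. So (i) and (ii) follow from Lemma~\ref{lem:linear}(i).

For the converse, let $g(\bn)=\sum_\chi\Tr_{\Q(\chi)/\Q}(P_\chi\chi(\bn))$, where $\chi$ runs over a maximal set of
pairwise non-conjugate unbounded exponentials occurring in $f$. By (i), the values of $g$ on $\N^d$ are rational with a
common denominator. By (ii), no unbounded exponential occurs in $f-g$. As the coefficients are constant, $f-g$ is
bounded on $\N^d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $f(m,n)$ be the sum of those terms $\lambda_i^m\mu_i^n\xi_i$ for which $\lambda_i$ and $\mu_i$ are multiplicatively
independent. Let $r(m,n)$ be the sum of the other terms and of $a_m+b_n$, with the two sequences extended by zero to
$\Z$. Each term of $r$ has a nonzero period in $\Z^2$, so $r$ is degenerate.

By (a) and (b), the exponential $\lambda_1^m\mu_1^n$ is unbounded and has coefficient $\xi_1$ in $f$. By (c), this
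coefficient is nonzero and property (i) of Lemma~\ref{lem:criterion} fails. Hence $f$ is not of Pisot--Salem type, and
Theorem~\ref{thm:main}(i) applies.
\end{proof}

\end{document}
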